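\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,text={140mm,240mm},centering,headsep=5mm,footskip=10mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\newcommand{\lr}{\longrightarrow}
\newcommand{\p}{\pi^{ab}_1}
\newcommand{\coker}{\mathrm{coker}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Frob}{\mathrm{Frob}}
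\newcommand{\dv}{\mathrm{div}}
\newcommand{\Ch}{C^{\mathrm{hor}}}
\newcommand{\Ih}{I^{\mathrm{hor}}}

\begin{document}

\title{Higher class field theory and the Weil group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Hausdorff quotient of Wiesend's class group of a regular arithmetic scheme is the abelianized Weil group of the scheme. We also show that the curves of positive characteristic can be left out of the theory. The class group formed with horizontal curves alone has the same Hausdorff quotient, it describes the abelian fundamental group, and its connected component is divisible without any properness assumption. These results come from an existence theorem for complex representations of the Weil group, which we prove in every rank.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent The class field theory of a number field $K$ has two forms. Let $U\subset \Spec(\OO_K)$ be a dense open subscheme and let $C(U)$ be the idele class group of $K$ modulo the local units at the closed points of $U$. In its first form the theory says that the reciprocity map $C(U)\to\p(U)$ is onto and that its kernel is the connected component, which is divisible. In its second form, due to Weil \cite{Weil}, it identifies $C(U)$ itself with the abelianization of a locally compact group $W(U)$. Only the second form accounts for the Hecke characters of infinite order.

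Now let $X$ be a regular arithmetic scheme of any dimension. Wiesend \cite{W4}, \cite{Wclass} built a class group $C(X)$ from the closed points of $X$ and from all curves on $X$, horizontal and vertical; see also \cite{KeSch}. The fundamental theorem of this theory, as proved by Kerz \cite[Theorems 9.1 and 9.2]{Kerz}, says that
\[
0\lr C(X)^0\lr C(X)\lr \p(X)\lr 0
\]
is topologically exact, and that the connected component $C(X)^0$ is the maximal divisible subgroup provided all vertical curves on $X$ are proper. This generalizes the first form, but it does not tell us what $C(X)^0$ is. The group $C(X)$ need not be Hausdorff \cite[Example 7.1]{KeSch}, and Kerz points out that its Hausdorff quotient seems hard to compute even for simple schemes \cite[Remark 4.4]{Kerz}. He also shows that local fields of positive characteristic can destroy divisibility \cite[Example 5.1]{Kerz}.

We prove the second form in every dimension, and we remove the fields of positive characteristic from the theory. Let $\Ch(X)$ be defined like $C(X)$, but with neither generators nor relations coming from vertical curves. Let $W(X)$ be the Weil group of $X$, a locally compact group constructed in Section~\ref{SecWeil}. Let $K_X$ be the algebraic closure of $\Q$ in $\kk(X)$ and $U_X$ the image of $X$ in $\Spec(\OO_{K_X})$.

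\begin{TheoA}
Let $X$ be a regular arithmetic scheme.
\begin{enumerate}
\item[\rm (i)] The reciprocity map induces isomorphisms of topological groups
\[
\Ch(X)/\overline{\{0\}}\;\cong\; C(X)/\overline{\{0\}}\;\cong\; W(X)^{ab}.
\]
The last group is locally compact. It is an extension of $C(U_X)$ by a finite group, and its group of components is $\p(X)$.
\item[\rm (ii)] The sequence
\[
0\lr \Ch(X)^0\lr \Ch(X)\lr \p(X)\lr 0
\]
is topologically exact, and $\Ch(X)^0$ is the maximal divisible subgroup of $\Ch(X)$.
\item[\rm (iii)] For a prime $p$, the group $C(X)^0$ is $p$-divisible if and only if all curves of characteristic $p$ on $X$ are proper.
\end{enumerate}
\end{TheoA}

This contains the fundamental theorem quoted above, which we do not use in the proof. Theorem~A is deduced from the case $r=1$ of the next result. Let $f$ be a function which assigns an unordered $r$-tuple of nonzero complex numbers to each closed point. We call $f$ \emph{effective} if these are the Frobenius eigenvalues of a continuous complex representation of the Weil group.

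\begin{TheoB}
Such a function $f$ on a regular arithmetic scheme $X$ is effective if and only if its pullback to the normalization of every curve on $X$ is effective. It is enough to test the horizontal curves together with the vertical curves over a set of primes of density one. If $r=1$ it is enough to test the horizontal curves.
\end{TheoB}

The closest earlier results are the following. Wiesend \cite{W4} and Kerz--Schmidt \cite{KeSch} glue finite coverings of curves, assuming in the non-abelian case that their degrees are bounded. Drinfeld \cite[Theorem 2.5]{Dr} glues $\ell$-adic representations with coefficients in a fixed finite extension of $\Q_\ell$. Shimizu \cite{Sh} shows that in this setting, under suitable assumptions, totally real curves and vertical curves suffice. All these theorems use the vertical curves, and all concern representations of profinite groups. In Theorem~B the images may have positive dimension, and where they are finite no bound on their orders or on the fields of traces is assumed. We say nothing about varieties over finite fields, whose wild class field theory was established by Kerz and Saito \cite{KeSa}. We also do not know whether the vertical curves can be omitted entirely when $r\ge 2$; see Remark~\ref{Open}.

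The proof follows Wiesend's plan: trivialize the data \'etale locally around the generic point, descend, and extend. Three further ingredients are needed. In rank one we derive the reciprocity law on vertical curves from the horizontal ones by moving a divisor in a pencil and applying the transfer (Section~\ref{SecVert}); this device is familiar from Suslin's rigidity theorem \cite{Sus}. In higher rank we adapt Wiesend's finiteness argument, as presented in \cite[Section 8]{Kerz}, replacing its Bloch point by a measure estimate and Jordan's theorem (Section~\ref{SecFin}). Finally, Hecke characters of infinite order are controlled by a transcendence theorem of Waldschmidt and Masser (Section~\ref{SecHecke}). Theorem~B is proved in Section~\ref{SecEx} and Theorem~A in Sections~\ref{SecFund} and~\ref{SecCon}.

\section{Background Material}

\subsection{Algebraic Geometry}\mbox{}\\
As in \cite{Kerz}, arithmetic schemes are integral, normal, separated, flat and of finite type over $\Z$, and a curve on $X$ is a closed integral subscheme $C$ of dimension one. Its normalization is $\tilde C$. It is \emph{horizontal} if it is flat over $\Z$ and \emph{vertical} otherwise. We write $|X|$ for the set of closed points, and $|X|_P$ for those whose characteristic lies in a given set of primes $P$. Density means Dirichlet density. We use Chebotarev's theorem \cite[Theorem 7]{Serre} freely.

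A \emph{horizontal curve over $X$} is a morphism $H\to X$ from a one-dimensional arithmetic scheme. It factors through the normalization of a horizontal curve on $X$. We say that it \emph{passes through} $x\in|X|$ if there is a point $y\in |H|$ over $x$ with $\kk(y)=\kk(x)$. If $Y$ is a Galois covering of a dense open subscheme of $X$, we call $H$ \emph{inert} in $Y$ if $H\times_XY$ is nonempty and connected.

\begin{prop}[Approximation]\label{Approx}
Let $X$ be a regular arithmetic scheme and $Y$ a Galois covering of a dense open subscheme. Given finitely many closed points of $X$, there is a horizontal curve over $X$ which passes through all of them and is inert in $Y$.
\end{prop}

\begin{proof}
By \cite[Theorem 2.15(i)]{Dr} there is an irreducible regular curve mapping to $X$ with these two properties. It is flat over $\Z$ if we include two points of different characteristic among the given ones. Replace it by the normalization of the closure of its image.
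\end{proof}

The next statement is the local case of \cite[Proposition 2.3]{KeSch}.

\begin{prop}[Local splitting]\label{Local}
Let $A$ be an excellent, regular, strictly henselian local ring and $T'\subset\Spec(A)$ a dense open subscheme. An \'etale covering of $T'$ is trivial if it splits completely over every $\mathfrak q\in T'$ with $\dim(A/\mathfrak q)=1$.
\end{prop}

\begin{defi}
A \emph{fibration} is a morphism of regular arithmetic schemes $\pi:X\to S$ with a section $s$, such that $X=\bar X\setminus D$ for a smooth projective curve $\bar X\to S$ with geometrically connected fibres and a nonempty closed subscheme $D$ which is finite \'etale over $S$.
\end{defi}

Every arithmetic scheme of dimension at least two receives an \'etale morphism from the total space of a fibration, see \cite[Proposition 1.3]{Kerz} and \cite[XI 3.3]{SGA4}. The fundamental group of a fibration is described in \cite[XIII 4.3 and 4.4]{SGA1}:

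\begin{prop}\label{Homotopy}
Let $X\to S$ be a fibration and $\Sigma$ a set of primes invertible on $S$. Let $\Pi$ be the maximal pro-$\Sigma$ quotient of $\ker[\pi_1(X)\to\pi_1(S)]$, so that the section gives a surjection $\pi_1(X)\to\Pi\rtimes\pi_1(S)$. Then for every geometric point $\bar w$ of $S$ the group $\Pi$ is the maximal pro-$\Sigma$ quotient of $\pi_1(X_{\bar w})$. In particular it is topologically finitely generated.
\end{prop}

We write $G_E$ for the absolute Galois group of a field $E$. We need the following case of \cite[Theorem 1]{KL}.

\begin{prop}[Katz--Lang]\label{KL}
Let $Z$ be a smooth geometrically connected variety over a finitely generated field $E$ of characteristic zero. Then $\ker[\p(Z)\to G_E^{ab}]$ is finite.
\end{prop}

If $Z$ has a rational point, this kernel is the group of coinvariants $\p(Z_{\bar E})_{G_E}$.

\subsection{Topological Groups}\mbox{}\\
For a topological group $G$ we let $G^0$ be the connected component of the identity and $G^{ab}$ the quotient by the closure of the commutator subgroup. A countable direct sum $I=\bigoplus I_n$ of abelian topological groups carries the finest group topology for which all maps $I_n\to I$ are continuous. The sets $\bigoplus O_n$, with $O_n$ a neighborhood of zero in $I_n$, form a base of neighborhoods of zero. The next lemma is known, see \cite[Section 17]{Ba}; we include the short proof.

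\begin{lem}\label{Sep}
Let $I=\bigoplus I_n$ be a countable direct sum of second countable, locally compact abelian groups and let $R$ be a subgroup. Then $\overline R$ is the intersection of the kernels of the continuous unitary characters of $I$ which vanish on $R$.
\end{lem}

\begin{proof}
Let $G_n$ be the quotient of $I_1\oplus\dots\oplus I_n$ by its intersection with $\overline R$. These groups are locally compact and second countable, so their Pontryagin duals $G_n^\vee$ are complete and metrizable. The maps $G_n\to G_{n+1}$ are injective, so the maps $G_{n+1}^\vee\to G_n^\vee$ have dense image. By the Mittag-Leffler theorem \cite[II, \S3, no.~5]{Bou} the image of $\varprojlim G_n^\vee$ is dense in each $G_m^\vee$. Given $0\ne a\in G_m$, this image therefore meets the nonempty open set $\{\chi\,|\,\chi(a)\ne1\}$. An element of $\varprojlim G_n^\vee$ is a continuous character of $I$ vanishing on $\overline R$.
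\end{proof}

\subsection{Weil groups of global fields}\mbox{}\\
Our reference is \cite[Sections 1 and 2]{Tate}. The Weil group $W_\Q$ is locally compact and $\sigma$-compact, and it is an extension of $G_\Q$ by a connected group $W^0$. For a number field $F\subset\bar\Q$ the preimage $W_F$ of $G_F$ has the idele class group of $F$ as its abelianization, and inclusions of these groups induce the norm maps. For each prime $p$ we fix a place of $\bar\Q$ over $p$ and a homomorphism $W_{\Q_p}\to W_\Q$ over $G_{\Q_p}\to G_\Q$ which is compatible with local and global class field theory. It is unique up to conjugation by $W^0$.

For a connected scheme $C$ of finite type over $\mathbb F_p$ one puts $W(C)=\pi_1(C)\times_{\hat\Z}\Z$, with $\Z$ discrete. If $C$ is a regular curve, class field theory identifies $W(C)^{ab}$ with the class group of $C$.

All representations are continuous, complex and finite-dimensional. A representation of a profinite group has finite image. Characters, and in particular Hecke characters, take values in $\CC^\times$.

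\begin{lem}\label{OneDim}
Let $F$ be a number field.
\begin{enumerate}
\item[\rm (i)] A semisimple representation of $W_F$ becomes a sum of Hecke characters on $W_L$ for some finite extension $L/F$.
\item[\rm (ii)] Two semisimple representations of $W_F$ with the same Frobenius eigenvalues at almost all primes are isomorphic.
\item[\rm (iii)] Let $C$ be a smooth geometrically connected curve over a finite field $k$ and $\deg:W(C)\to\Z$ the degree over $k$. Every irreducible representation of $W(C)$ has the form $\tau\otimes a^{\deg}$, with $\tau$ a representation of $\pi_1(C)$ and $a\in\CC^\times$.
\end{enumerate}
\end{lem}

\begin{proof}
These facts are standard. For (i), the restriction to $W_L$ factors through $W_L^{ab}$ for a large Galois extension $L/F$, and it is semisimple by Clifford's theorem.

For (ii), an irreducible representation is the twist of a unitary one by a real power of the norm. Sorting the eigenvalues by absolute value, we may assume that both representations are unitary. The multiplicity of an irreducible unitary $\sigma$ in a unitary $\theta$ is the order of the pole of $L(\theta\otimes\sigma^\vee,s)$ at $s=1$. Indeed, Brauer induction for Weil groups \cite[2.3]{Tate} reduces this to Hecke's theorem on unitary Hecke characters. Finitely many Euler factors do not affect this order.

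For (iii), the subgroup of degree zero has finite image. So for an element $\Phi$ of degree one, some power $\Phi^n$ with $n>0$ has central image, and it acts by a scalar $a^n$. The twist by $a^{-\deg}$ has finite image and hence comes from $\pi_1(C)$.
\end{proof}

\section{Values of Hecke characters}\label{SecHecke}

\noindent A Hecke character of infinite order rarely takes a root of unity as its value at a split prime. We prove this by the method which Waldschmidt used for Hecke characters with algebraic values \cite{Wa2}. The input is the following theorem of \cite{Wa1} and \cite{Ma}; it is immediate from the formulation given in the introduction of \cite{Das}.

\begin{theo}[Waldschmidt--Masser]\label{WM}
An $n\times m$ matrix whose entries are $\Q$-linearly independent complex logarithms of algebraic numbers has rank at least $nm/(n+m)$.
\end{theo}

\begin{prop}\label{Trans}
Let $\xi$ be a Hecke character of a number field $F$ of degree $n$. Let $\mathfrak p_0,\dots,\mathfrak p_{n^2}$ be primes of $F$ lying over distinct rational primes which split completely in $F$. If $\xi$ is unramified at each $\mathfrak p_j$ and all $\xi(\mathfrak p_j)$ are roots of unity, then $\xi$ has finite order.
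\end{prop}

\begin{proof}
Let $\sigma$ run over the $n$ embeddings $F\to\CC$, extended linearly to $F\otimes\R$. There are $c_\sigma\in\CC$ such that the archimedean component of $\xi$ satisfies
\[
\xi_\infty(\exp z)=\exp\Big(\sum_\sigma c_\sigma\,\sigma(z)\Big)\qquad(z\in F\otimes\R).
\]
If all $c_\sigma$ vanish, then $\xi$ factors through a ray class group and we are done. Assume that they do not all vanish.

Choose $h>0$ such that for every $j$ we have $\xi(\mathfrak p_j)^h=1$ and $\mathfrak p_j^h=(\alpha_j)$, with $\alpha_j$ totally positive and congruent to $1$ modulo the conductor. Then $\xi_\infty(\alpha_j)=1$. Write $\alpha_j=\exp(z_j)$ and put $\lambda_{\sigma j}=\sigma(z_j)$. This is a logarithm of $\sigma(\alpha_j)$. The rational primes under the $\mathfrak p_j$ split completely in the Galois closure of $F$, so the numbers $\sigma(\alpha_j)$ generate pairwise coprime proper ideals there. Hence the $\lambda_{\sigma j}$ are linearly independent over $\Q$.

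We have $\sum_\sigma c_\sigma\lambda_{\sigma j}\in2\pi i\Z$ for each of the $n^2+1$ indices $j$. So there are $n^2$ independent integral combinations of the columns $(\lambda_{\sigma j})_\sigma$ which are annihilated by $(c_\sigma)$. They form an $n\times n^2$ matrix of rank at most $n-1$ whose entries are linearly independent logarithms of algebraic numbers. By Theorem~\ref{WM} its rank is at least $n^2/(n+1)>n-1$, a contradiction.
\end{proof}

\begin{coro}\label{Determ}
Let $V$ be a one-dimensional arithmetic scheme. There are disjoint finite subsets $T_1,T_2\subset|V|$ such that a character of $C(V)$ is determined by its values on $T_1$, and also by its values on $T_2$.
\end{coro}

\begin{proof}
The group $\p(V)$ has an open subgroup which is a quotient of a finite product of unit groups of $p$-adic fields. So it has only finitely many maximal open subgroups. Let $T_1$ consist of $n^2+1$ points as in Proposition~\ref{Trans} and, for each maximal open subgroup, a point whose Frobenius lies outside it. A character which is trivial on $T_1$ has finite order by the proposition. Its kernel in $\p(V)$ is contained in no maximal open subgroup, so it is trivial. There are infinitely many choices for each point, so we can repeat the construction outside $T_1$.
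\end{proof}

\section{The Weil Group}\label{SecWeil}

\noindent The definition below is a group-theoretic counterpart of the fibre product by which Flach and Morin \cite{FM} define the Weil-\'etale topos.

For a connected $\Q$-scheme $Z$ put
\[
\WW(Z)=\pi_1(Z)\times_{G_\Q}W_\Q .
\]
Here a base point is a geometric point together with an embedding of $\bar\Q$ into its field. This is a locally compact extension of $\pi_1(Z)$ by $W^0$. Since $W_\Q\to G_\Q$ is onto, it is functorial in $Z$ up to inner automorphisms. For a number field $F$ we have $\WW(\Spec(F))=W_F$.

Let $R_p\subset\bar\Q$ be the henselization of $\Z$ at $p$, so that $\pi_1(R_p)=\hat\Z$. For a connected $R_p$-scheme $Z$ put $W_p(Z)=\pi_1(Z)\times_{\hat\Z}\Z$. Now let $X$ be an arithmetic scheme and $Z$ a connected component of $X\otimes R_p$. As $Z$ is normal, $\pi_1(Z_\Q)\to\pi_1(Z)$ is onto. If $J_Z$ denotes its kernel, then $W_p(Z)=W_p(Z_\Q)/J_Z$. The map $W_{\Q_p}\to W_\Q$ gives a homomorphism
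\[
\lambda_Z:\ W_p(Z_\Q)=\pi_1(Z_\Q)\times_{G_{\Q_p}}W_{\Q_p}\lr\WW(X_\Q).
\]
The image of $\pi_1(Z_\Q)$ in $G_{\Q_p}$ is open. So any two base points are joined by a path lying over an element of $W_{\Q_p}$, and a change of base point along such a path changes $\lambda_Z$ by a conjugation.

\begin{defi}
The \emph{Weil group} $W(X)$ is the quotient of $\WW(X_\Q)$ by the closed normal subgroup generated by the groups $\lambda_Z(J_Z)$, for all $p$ and all $Z$.
\end{defi}

The group $W(X)$ is locally compact, $\sigma$-compact and functorial in $X$ up to conjugation. If $\dim(X)=1$ it is the quotient of $W_{\kk(X)}$ by the inertia groups at the closed points of $X$, and $W(X)^{ab}=C(X)$.

An \'etale covering of $X_\Q$ extends to $X$ if and only if it does so after base change to every $R_p$. Therefore the quotient of $W(X)$ by the closure of the image of $W^0$ is $\pi_1(X)$. This closure is connected, so we obtain
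\begin{equation}\label{Components}
W(X)/W(X)^0=\pi_1(X),\qquad W(X)^{ab}/(W(X)^{ab})^0=\p(X).
\end{equation}

By construction $\lambda_Z$ induces a map $W_p(Z)\to W(X)$. A closed point $x\in|X|$ of characteristic $p$ lies on a unique component $Z$. Its Frobenius elements in $\pi_1(Z)$ lie in $W_p(Z)$. They form a single conjugacy class there, because $\pi_1(Z)=W_p(Z)\cdot\overline{\langle\Frob_x\rangle}$. Thus we get a conjugacy class $\Frob_x$ in $W(X)$. Likewise, a morphism to $X$ from a connected regular curve $C$ over $\mathbb F_p$ factors through some $Z$ and gives a map $W(C)\to W(X)$. For such a morphism $g$, and for any morphism $g$ of arithmetic schemes,
\begin{equation}\label{FrobFun}
g_*(\Frob_y)\ \text{ is conjugate to }\ \Frob_{g(y)}^{[\kk(y):\kk(g(y))]} .
\end{equation}

\begin{prop}\label{Size}
Let $X$ be a regular arithmetic scheme.
\begin{enumerate}
\item[\rm (i)] For every horizontal curve $H$ over $X$ the map $C(H)\to W(X)^{ab}$ is open.
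\item[\rm (ii)] The map $W(X)^{ab}\to C(U_X)$ is surjective and open, and its kernel is finite.
\end{enumerate}
\end{prop}

\begin{proof}
Put $K=K_X$ and $F=\kk(H)$. The $F$-variety $X_F=X_\Q\otimes_KF$ is smooth and geometrically connected and has a rational point. So $\WW(X_F)=\pi_1(X_{\bar F})\rtimes W_F$ and
\[
\WW(X_F)^{ab}=\Delta\times W_F^{ab},\qquad \Delta=\p(X_{\bar F})_{G_F},
\]
where $\Delta$ is finite by Proposition~\ref{KL}. As $\WW(X_F)$ has finite index in $\WW(X_\Q)$, the image of $C(H)$ has finite index in $W(X)^{ab}$. By Baire's theorem a continuous homomorphism of $\sigma$-compact, locally compact groups with image of finite index is open. This proves (i).

The map $\WW(X_\Q)\to W_K$ is onto with compact kernel $\pi_1(X_{\bar F})$. Hence $\WW(X_\Q)^{ab}\to W_K^{ab}$ is onto, and its kernel is a quotient of $\Delta$. In particular the map in (ii) is surjective and open. Let $E\subset W_K^{ab}$ be the image of the product of the local unit groups $\OO_{\mathfrak p}^\times$ for $\mathfrak p\in|U_X|$. Let $E'\subset E$ be the image of $\ker[\WW(X_\Q)^{ab}\to W(X)^{ab}]$. It is a closed subgroup, and it remains to see that $E/E'$ is finite. The group $E'$ contains the norms of the local units at all closed points of all horizontal curves over $X$. The curve $H$ alone yields all of $\OO_{\mathfrak p}^\times$ for almost all $\mathfrak p$. Each remaining $\mathfrak p$ lies under a point of some horizontal curve by Proposition~\ref{Approx}, and this yields a subgroup of finite index in $\OO_{\mathfrak p}^\times$.
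\end{proof}

\begin{lem}\label{Zariski}
Let $\Theta$ be a representation of $W(X)$. There is a Galois covering $X_\Theta\to X$ such that $\Theta(W(H))$ and $\Theta(W(X))$ have the same Zariski closure for every horizontal curve $H$ which is inert in $X_\Theta$.
\end{lem}

\begin{proof}
Let $G$ be the Zariski closure of $\Theta(W(X))$ and $G_1$ that of the image of $W^0$. Then $G_1$ is normal in $G$. The map $W(X)\to G/G_1$ factors through $\pi_1(X)$, so it has finite image and defines a covering $X_\Theta$. The Zariski closure of $\Theta(W(H))$ always contains $G_1$, since $W^0\subset W_{\kk(H)}$. It maps onto $G/G_1$ if $H$ is inert.
\end{proof}

\begin{coro}\label{Unique}
If $X$ is regular, a semisimple representation of $W(X)$ is determined up to isomorphism by the eigenvalues of the classes $\Frob_x$.
\end{coro}

\begin{proof}
Given two such representations with the same eigenvalues, apply Lemma~\ref{Zariski} to their sum and choose an inert $H$ by Proposition~\ref{Approx}. The restrictions to $W(H)$ are semisimple, hence isomorphic by \eqref{FrobFun} and Lemma~\ref{OneDim}(ii). An isomorphism between them commutes with the Zariski closure.
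\end{proof}

\section{The Class Group}

\noindent For a curve $C$ on an arithmetic scheme $X$ let $C_\infty$ be the set of those places of $\kk(C)$, including the archimedean ones, which are not points of $\tilde C$. Wiesend's idele group and class group are
\[
I(X)=\bigoplus_{x\in|X|}\Z\ \oplus\bigoplus_{C,\ v\in C_\infty}\kk(C)_v^\times,\qquad
C(X)=\coker\Big[\bigoplus_C\kk(C)^\times\to I(X)\Big],
\]
with the direct sum topology and the quotient topology. A function on $C$ is sent to the push-forward of its divisor on $\tilde C$ together with its images in the completions. The sums are countable.

\begin{defi}
The \emph{horizontal} idele group $\Ih(X)$ and class group $\Ch(X)$ are given by the same formulas, with $C$ running over the horizontal curves only.
\end{defi}

There are continuous maps $C(\tilde C)\to\Ch(X)\to C(X)$ for horizontal $C$, and $C(\tilde C)\to C(X)$ for vertical $C$. By weak approximation the closed points generate a dense subgroup of each $C(\tilde C)$. Hence they generate a dense subgroup of $\Ch(X)$ and of $C(X)$.

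Send the generator at $x$ to $\Frob_x$, and use on $\kk(C)_v^\times$ the composite
\[
\kk(C)_v^\times\lr C(\tilde C)=W(\tilde C)^{ab}\lr W(X)^{ab}.
\]
By \eqref{FrobFun} the resulting map on $I(X)$ vanishes on each $\kk(C)^\times$. So we obtain continuous \emph{reciprocity maps}
\[
\rho_W:\ \Ch(X)\lr C(X)\lr W(X)^{ab}.
\]
Composed with $W(X)^{ab}\to\p(X)$ they give the usual reciprocity map $\rho$.

We study $\rho_W$ through functions on closed points. Let $\Lambda_r$ be the set of unordered $r$-tuples in $\CC^\times$, and write $1$ for $(1,\dots,1)$. The pullback of $f:|X|\to\Lambda_r$ along $g:Y\to X$ is
\[
(g^*f)(y)=f(g(y))^{[\kk(y):\kk(g(y))]},
\]
the power being taken in each entry. We also denote it by $f|_Y$.

\begin{defi}
A function $f:|X|\to\Lambda_r$ is \emph{effective} if there is a representation $\theta$ of $W(X)$ such that $f(x)$ is the tuple of eigenvalues of $\theta(\Frob_x)$ for all $x\in|X|$. The same definition applies to points and regular curves over finite fields.
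\end{defi}

One can always take $\theta$ semisimple. By \eqref{FrobFun} pullbacks of effective functions are effective.

\begin{defi}\label{Adm}
A function $f:|X|\to\Lambda_r$ on a regular arithmetic scheme is \emph{admissible} if
\begin{enumerate}
\item[(a)] $f|_H$ is effective for every horizontal curve $H$ over $X$, and
\item[(b)] there is a set of primes $P$ of density one such that $f|_{Y_w}$ is effective for every fibration $Y\to S$, every morphism $Y\to X$ and every $w\in|S|_P$.
\end{enumerate}
\end{defi}

Admissibility is preserved by pullback along morphisms of regular arithmetic schemes. Condition (a) need only be checked on the normalizations of the horizontal curves on $X$.

\section{Vertical Reciprocity}\label{SecVert}

\noindent In rank one condition (b) is a consequence of condition (a).

\begin{prop}[Vertical reciprocity]\label{Vertical}
Let $X$ be a regular arithmetic scheme. A function $\chi:|X|\to\CC^\times$ which is effective on all horizontal curves over $X$ is admissible.
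\end{prop}

\begin{proof}
We verify (b) with $P$ the set of all primes. Let $Y\to S$ be a fibration, $Y\to X$ a morphism and $w\in|S|$. After base change to a horizontal curve passing through $w$, we may assume that $S=\Spec(R)$ is one-dimensional. Put $F=\kk(S)$ and write $Y=\bar Y\setminus D$. We write $\chi$ for $\chi|_Y$ and extend it multiplicatively to zero-cycles. It suffices to show that
\begin{equation}\label{Rec}
\chi(\dv(g))=1
\end{equation}
for every rational function $g$ on $\bar Y_w$ which takes the value $1$ on $D_w$. For then $\chi|_{Y_w}$ is a character of the ray class group of $\bar Y_w$ with modulus $D_w$, hence a character of $W(Y_w)$.

Let $\mathcal L$ be a high power of an ample line bundle on $\bar Y$. Then $\mathcal L(-D)$ has vanishing $H^1$ on every fibre. Moreover there is $b_0\in H^0(\bar Y_w,\mathcal L)$ which vanishes on the polar divisor of $g$ and has no zero on $D_w$. The section $a_0=gb_0$ is regular and agrees with $b_0$ on $D_w$. Lift $b_0|_{D_w}$ to $t\in H^0(D,\mathcal L)$ and shrink $S$ around $w$ so that $t$ has no zero. By the vanishing of $H^1$ the set
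\[
\mathcal A=\{c\in H^0(\bar Y,\mathcal L)\ |\ c|_D=t\}
\]
is nonempty, and $H^0(\bar Y,\mathcal L(-D))$ maps onto $H^0(\bar Y_w,\mathcal L(-D))$. So $a_0$ and $b_0$ lift to elements $a,b\in\mathcal A$.

\medskip\noindent
{\bf Claim.} For every $c\in\mathcal A$ there is a character $\psi_c$ of $C(S)$ such that
\[
\psi_c(u)=\chi\big(\dv(c|_{\bar Y_u})\big)\qquad\text{for all }u\in|S|.
\]

The divisor of $c$ does not meet $D$. All fibres are irreducible and meet $D$, so $\dv(c)=\sum m_iC_i$ with horizontal curves $C_i\subset Y$ which are finite over $S$. Thus $\tilde C_i$ is the normalization of $S$ in $\kk(C_i)$. By assumption $\chi|_{\tilde C_i}$ is given by a Hecke character $\chi_i$ of $\kk(C_i)$ which is unramified at all primes over $S$. Let $\psi_c$ be the product of the restrictions of the characters $\chi_i^{m_i}$ to the ideles of $F$. It is a Hecke character of $F$, unramified on $S$, and
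\[
\psi_c(u)=\prod_i\ \prod_{y\in\tilde C_i,\ y|u}\chi_i(y)^{m_ie(y/u)},
\]
where $e(y/u)$ is the ramification index. The cycle of $C_i\cap Y_u$ is the push-forward of $\sum_{y|u}e(y/u)\,y$. This proves the claim.

\medskip
Choose $T_1,T_2\subset|S|$ as in Corollary~\ref{Determ}. Choose $\varepsilon\in R$ with value $1$ at the points of $T_1$ and value $0$ at the points of $T_2$. Then
\[
c=\varepsilon a+(1-\varepsilon)b
\]
belongs to $\mathcal A$. It agrees with $a$ on the fibres over $T_1$ and with $b$ on the fibres over $T_2$. Therefore $\psi_a=\psi_c=\psi_b$. Evaluating at $w$ gives $\chi(\dv(a_0))=\chi(\dv(b_0))$, which is \eqref{Rec}.
\end{proof}

\section{Finiteness}\label{SecFin}

\noindent In this section we treat representations with finite image but of possibly unbounded order. In the application they will be compatible only over a restricted set of primes.

Call a set of primes $P$ \emph{large} for $X$ if the primes of $K_X$ lying over $P$ have density one in $K_X$. It is then large for every arithmetic scheme mapping to $X$. In particular $|H|_P$ has density one for every horizontal curve $H$ over $X$.

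\begin{defi}
Let $X\to S$ be a fibration and let $P$ be large for $X$. An \emph{Artin function over $P$} is a function $f:|X|_P\to\Lambda_r$ with the following properties.
\begin{enumerate}
\item[(a)] For every horizontal curve $H$ over $X$ there is a representation $\tau_H$ of $\pi_1(H)$ whose Frobenius eigenvalues on $|H|_P$ are given by $f|_H$.
\item[(b)] For every $w\in|S|_P$ there is a representation $\tau_w$ of $\pi_1(X_w)$ whose Frobenius eigenvalues are given by $f|_{X_w}$.
\end{enumerate}
\end{defi}

We denote the finite images of $\tau_H$ and $\tau_w$ by $\Gamma_H$ and $\Gamma_w$. By Chebotarev's theorem every element of these groups is the image of a Frobenius at a point over $P$.

\begin{theo}[Finiteness]\label{Finite}
Let $\pi:X\to S$ be a fibration with section $s$ and let $f$ be an Artin function over $P$ with $s^*f=1$. Then there is an \'etale morphism of arithmetic schemes $Y\to X$ such that $f|_Y=1$ on $|Y|_P$.
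\end{theo}

By Jordan's theorem \cite[Theorem 14.12]{Is} there is an integer $J=J(r)$ such that every finite subgroup of $\GL_r(\CC)$ has an abelian normal subgroup of index at most $J$. The entries of $f(x)$ are roots of unity. For a set of primes $\Sigma$ let $f_\Sigma(x)$ be the tuple of their $\Sigma$-primary parts. We begin with a special case.

\begin{lem}\label{Primary}
In the situation of the theorem assume that $f=f_\Sigma$ for a finite set $\Sigma$ of primes invertible on $S$. Then there is an \'etale covering $Y\to X$ with $f|_Y=1$ on $|Y|_P$, such that $Y\to S$ has geometrically connected fibres and $s$ lifts to $Y$.
\end{lem}

\begin{proof}
Let $\Pi$ be as in Proposition~\ref{Homotopy}. For $w\in|S|_P$ the group $\Gamma_w$ is a $\Sigma$-group, so $\tau_w$ factors through $\Pi\rtimes\pi_1(w)$. It is trivial on $\pi_1(w)$ because $s^*f=1$. Thus it is given by a surjection $\Pi\to\Gamma_w$ which is invariant under the action of $\Frob_w\in\pi_1(S)$.

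Let $\Pi_1$ be the intersection of the open normal subgroups of $\Pi$ of index at most $J$. It is open and characteristic, and $\Pi/\Pi_1$ has exponent dividing $J!$. The group $M=\Pi_1^{ab}$ is a product of finitely generated $\Z_\ell$-modules $M_\ell$ for $\ell\in\Sigma$, and $\pi_1(S)$ acts on it. For $\sigma\in\pi_1(S)$ put $M(\sigma)=M/(\sigma-1)M$. By Jordan's theorem $\tau_w(\Pi_1)$ is abelian, so it is a quotient of $M(\Frob_w)$.

\medskip\noindent
{\bf Claim 1.} The set $B$ of all $\sigma\in\pi_1(S)$ for which $M(\sigma)$ is infinite is closed and has Haar measure zero.

\medskip
Let $w$ be any closed point of $S$. The subgroup $\Pi_1\rtimes\pi_1(w)$ defines a geometrically connected covering of $X_w$, and $M(\Frob_w)$ is a pro-$\Sigma$ quotient of the degree zero part of its abelian fundamental group. As the characteristic of $w$ is not in $\Sigma$, class field theory of function fields shows that $M(\Frob_w)$ is finite. So $B$ contains no Frobenius element.

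Now $B$ is the union over $\ell\in\Sigma$ of the zero sets of the functions
\[
d_\ell(\sigma)=\det(\sigma-1\,|\,M_\ell\otimes\Q).
\]
The image of $\pi_1(S)$ in $\GL(M_\ell\otimes\Q)$ is a compact $\ell$-adic Lie group, on which $d_\ell$ is analytic. Since Frobenius elements are dense, $d_\ell$ does not vanish identically on any nonempty open subset. The zero set of such an analytic function has measure zero. This proves Claim~1.

\medskip
Choose an open normal subgroup $N\subset\pi_1(S)$ such that $BN$ has measure less than $1/(2J)$, the total measure being one. On the compact complement of $BN$ the valuations of the $d_\ell$ are bounded, so the order of $M(\sigma)$ is bounded there. Consequently there is $m>0$ such that
\begin{equation}\label{Mostly}
f(x)^m=1\qquad\text{for all }x\in|X|_P\text{ with }\Frob_{\pi(x)}\notin BN .
\end{equation}

\noindent
{\bf Claim 2.} We have $f(x)^{mJ!}=1$ for all $x\in|X|_P$.

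\medskip
By Proposition~\ref{Approx} there is a horizontal curve $H$ passing through $x$ such that $\pi_1(H)\to\pi_1(S)/N$ is onto. Consider the points $y\in|H|_P$ whose residue field is a prime field and whose Frobenius maps outside $BN$. They have density greater than $1-1/(2J)$. Such a point has the same residue field as its image in $S$, so $\tau_H(\Frob_y)^m=1$ by \eqref{Mostly}. By Chebotarev's theorem the proportion of elements $\gamma\in\Gamma_H$ with $\gamma^m\ne1$ is less than $1/(2J)$.

Let $A\subset\Gamma_H$ be an abelian normal subgroup of index at most $J$. If $m$ did not kill $A$, at least half of the elements of $A$ would satisfy $\gamma^m\ne1$. They would make up a proportion of at least $1/(2J)$ of $\Gamma_H$. So $m$ kills $A$, and the exponent of $\Gamma_H$ divides $mJ!$. This proves Claim~2.

\medskip
It follows that every $\Gamma_w$ has exponent dividing $mJ!$. So every $\tau_w$ is trivial on the open characteristic subgroup $\Pi_2=\ker[\Pi_1\to M/mJ!\,M]$ of $\Pi$. Let $Y\to X$ be the covering defined by $\Pi_2\rtimes\pi_1(S)$. The section lifts to $Y$ and the fibres $Y_w$ are geometrically connected. The representation $\tau_w$ is trivial on $\pi_1(Y_w)$, which maps to $\Pi_2\rtimes\pi_1(w)$. Hence $f|_Y=1$ on $|Y|_P$.
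\end{proof}

\begin{proof}[Proof of Theorem~\ref{Finite}]
{\bf 1st part:} We reduce to the case in which all the groups $\Gamma_H$ and $\Gamma_w$ are abelian. Let $\Sigma_0$ be the set of primes $\le J$. We first check that $f_{\Sigma_0}$ is an Artin function.

Let $\Gamma\subset\GL_r(\CC)$ be finite and let $A$ be an abelian normal subgroup of index at most $J$. The prime-to-$\Sigma_0$ part $A'$ of $A$ is normal in $\Gamma$, and $\Gamma/A'$ is a $\Sigma_0$-group. By the Schur--Zassenhaus theorem $\Gamma=A'\rtimes\Gamma_0$. Let $q:\Gamma\to\Gamma_0\subset\GL_r(\CC)$ be the projection. Write an element $\gamma\in\Gamma$ as the commuting product of its $\Sigma_0$-part $\gamma_0$ and its prime-to-$\Sigma_0$ part. The latter lies in $A'$, so $q(\gamma)=q(\gamma_0)$. The cyclic groups generated by $\gamma_0$ and $q(\gamma_0)$ are complements of $A'$ in $A'\langle\gamma_0\rangle$, so they are conjugate under $A'$. Conjugation by $A'$ does not change images under $q$, and hence $\gamma_0$ is conjugate to $q(\gamma)$. Thus the eigenvalues of $q(\gamma)$ are the $\Sigma_0$-parts of those of $\gamma$. Composing each $\tau_H$ and $\tau_w$ with such a projection shows that $f_{\Sigma_0}$ is an Artin function.

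Invert the primes of $\Sigma_0$ and apply Lemma~\ref{Primary} to $f_{\Sigma_0}$. The resulting morphism $Y\to S$ becomes a fibration after shrinking $S$, by spreading out the smooth compactification of its generic fibre. Replacing $X$ by $Y$ we may assume $f_{\Sigma_0}=1$. Then the orders of the groups $\Gamma_H$ and $\Gamma_w$ have no prime factor $\le J$, so these groups are abelian.

{\bf 2nd part:} Now the $\ell$-primary part $f_\ell$ is an Artin function for every prime $\ell$. Put $E=\kk(S)$. The group $\Delta=\ker[\p(X_E)\to G_E^{ab}]$ is finite by Proposition~\ref{KL}. Because of the section it maps onto
\[
\ker\big[\p(X[1/\ell])\to\p(S[1/\ell])\big]
\]
for every $\ell$. We show that $f_\ell=1$ if $\ell$ does not divide the order of $\Delta$.

By Lemma~\ref{Primary} and passage to a Galois closure, $f_\ell$ becomes trivial on a Galois covering $Y\to X[1/\ell]$. Let $x\in|X[1/\ell]|_P$ and $w=\pi(x)$. Choose a horizontal curve $H$ over $X[1/\ell]$ which passes through $x$ and $s(w)$ and is inert in $Y$. The representation of $\pi_1(H)$ attached to $f_\ell$ is trivial on $\pi_1(H\times_XY)$. It therefore comes from a representation $\tau$ of $\Gal(Y/X[1/\ell])$. The image of $\tau$ is an abelian $\ell$-group, so $\tau$ factors through $\p(S[1/\ell])$. Since $f_\ell(s(w))=1$ we have $\tau(\Frob_w)=1$, and therefore $f_\ell(x)=1$.

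Thus $f_\ell=1$ away from characteristic $\ell$. By Chebotarev's theorem the representations attached to $f_\ell$ are trivial on all horizontal curves over $X$. Such a curve passes through every closed point, so $f_\ell=1$ on $|X|_P$.

We have shown that $f=f_\Sigma$, where $\Sigma$ is the set of prime divisors of the order of $\Delta$. Invert these primes and apply Lemma~\ref{Primary} once more.
\end{proof}

\section{Existence Theorem}\label{SecEx}

\noindent In this section $X$ is a regular arithmetic scheme.

\subsection{Extension}

\begin{prop}[Extension]\label{Extension}
Let $X'\subset X$ be a dense open subscheme and $\theta$ a representation of $\WW(X'_\Q)$. Assume that for every horizontal curve $H$ over $X$ whose image meets $X'$, the pullback of $\theta$ to $W_{\kk(H)}$ is unramified on $H$. Then $\theta$ factors through $W(X)$.
\end{prop}

\begin{proof}
Let $x\in|X|$ have characteristic $p$ and let $A$ be the strict henselization of $\OO_{X,x}$. Put $T_x=\Spec(A)$ and $T'_x=T_x\times_XX'_\Q$. These are schemes over $R_p$, and $\pi_1(T'_x)$ maps to the inertia subgroup of $W_{\Q_p}$. So we have a homomorphism $\pi_1(T'_x)\to\WW(X'_\Q)$. Its composite with $\theta$ has finite image and defines a Galois covering of $T'_x$.

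A point $\mathfrak q\in T'_x$ with $\dim(A/\mathfrak q)=1$ lies over the generic point of a horizontal curve $C$ on $X$ which meets $X'$. The normalization of $A/\mathfrak q$ is a strict henselization of $\tilde C$ at a point $y$ over $x$. So $G_{\kk(\mathfrak q)}$ is an inertia group at $y$, and the covering splits over $\mathfrak q$ by assumption. By Proposition~\ref{Local} the representation $\theta$ is trivial on $\pi_1(T'_x)$.

An \'etale covering of a dense open part of a normal scheme extends to the whole scheme if it becomes trivial over all strict localizations. We use this twice. First, the kernel of $\WW(X'_\Q)\to\WW(X_\Q)$ equals that of $\pi_1(X'_\Q)\to\pi_1(X_\Q)$. As a closed normal subgroup it is generated by the fundamental groups of the schemes $\Spec(\OO^{sh}_{X,z})\times_XX'$ for $z\in X_\Q$. Each of these schemes maps to $T'_x$ for a closed specialization $x$ of $z$. Hence $\theta$ factors through $\WW(X_\Q)$.

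Secondly, let $Z$ be a component of $X\otimes R_p$. Then $J_Z$ is generated as a closed normal subgroup by the images of the groups $\pi_1(T_x\otimes\Q)$, where $x$ runs over the closed points of the special fibre of $Z$. These groups are quotients of the $\pi_1(T'_x)$. So $\theta$ is trivial on $\lambda_Z(J_Z)$.
\end{proof}

\subsection{Effaceability}\mbox{}\\
Call a function on an arithmetic scheme $Y$ \emph{constant} if it is the pullback of the function on $U_Y$ given by $r$ characters of $C(U_Y)$. Constant functions are effective, and their pullbacks are constant.

\begin{prop}\label{Eff}
If $f:|X|\to\Lambda_r$ is admissible, there is an \'etale morphism of arithmetic schemes $Y\to X$ such that $f|_Y$ is constant.
\end{prop}

\begin{proof}
We argue by induction on $\dim(X)$. In dimension one this is Lemma~\ref{OneDim}(i). Otherwise we may assume that $X\to S$ is a fibration with section $s$. By induction and an \'etale base change we may assume that $s^*f$ is constant. Put $K=K_S=K_X$. Let $\xi_1,\dots,\xi_k$ be the distinct Hecke characters of $K$ which occur in $s^*f$, and let $r_1,\dots,r_k$ be their multiplicities. Enlarging $K$ by a further \'etale base change, we may assume that $K$ is Galois over $\Q$ and that $\xi_i/\xi_j$ has infinite order for $i\ne j$. We write $\xi_j$ also for the pullbacks of $\xi_j$.

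Let $P_0$ be a set of primes as in Definition~\ref{Adm}. Let $P$ consist of those $p\in P_0$ which split completely in $K$ and for which every $\mathfrak p|p$ lies in $U_S$ and satisfies
\begin{equation}\label{Distinct}
\xi_i(\mathfrak p)/\xi_j(\mathfrak p)\ \text{ is not a root of unity for }i\ne j .
\end{equation}
By Proposition~\ref{Trans} these conditions on $\mathfrak p$ exclude only finitely many split primes. Since $K$ is Galois, $P$ is large for $X$.

\medskip\noindent
{\bf Claim.} There are Artin functions $f_j:|X|_P\to\Lambda_{r_j}$ with $s^*f_j=1$ such that
\begin{equation}\label{Decomp}
f(x)=\xi_1(x)f_1(x)\sqcup\dots\sqcup\xi_k(x)f_k(x)\qquad(x\in|X|_P).
\end{equation}
Moreover, for every horizontal curve $H$ over $X$ the semisimple representation $\theta_H$ belonging to $f|_H$ is $\bigoplus_j\xi_j\otimes\tau_{H,j}$, where $\tau_{H,j}$ is the representation attached to $f_j$.

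\medskip
Here $\sqcup$ is the union of tuples. By \eqref{Distinct}, a decomposition of the form \eqref{Decomp} with tuples of roots of unity is unique, and the same holds after any pullback.

Let $w\in|S|_P$ and let $\theta_w$ be a semisimple representation belonging to $f|_{X_w}$. By Lemma~\ref{OneDim}(iii) each irreducible summand is $\tau\otimes a^{\deg}$ with $\tau$ of finite image. The eigenvalues at $s(w)$ show that $a$ differs from some $\xi_j(w)$ by a root of unity, so we may take $a=\xi_j(w)$. Thus
\[
\theta_w=\bigoplus_j\xi_j\otimes\tau_{w,j}
\]
with representations $\tau_{w,j}$ of $\pi_1(X_w)$. By uniqueness at $s(w)$, the rank of $\tau_{w,j}$ is $r_j$ and all its eigenvalues at $s(w)$ are $1$. Define $f_j$ on $|X_w|$ by the Frobenius eigenvalues of $\tau_{w,j}$. Then \eqref{Decomp} holds and $s^*f_j=1$.

Now let $H$ be a horizontal curve over $X$ with function field $F\supset K$. Choose a number field $L\supset F$, Galois over $\Q$, such that $\theta_H|_{W_L}$ is a sum of Hecke characters. Let $\eta$ be one of them. Infinitely many primes of $P$ split completely in $L$. For almost all primes $\mathfrak q$ of $L$ above these, \eqref{Decomp} shows that $\eta(\mathfrak q)/\xi_j(\mathfrak q)$ is a root of unity for some $j$. One index $j$ occurs infinitely often, and for this index $\eta/\xi_j$ has finite order by Proposition~\ref{Trans}.

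After enlarging $L$, the restriction $\theta_H|_{W_L}$ is therefore a sum of copies of the distinct characters $\xi_j|_{W_L}$. These extend to $W_F$, so their isotypic components are stable under $W_F$. Hence $\theta_H=\bigoplus_j\xi_j\otimes\tau_{H,j}$ with representations $\tau_{H,j}$ of $\Gal(L/F)$. They are unramified on $H$, because $\theta_H$ and the $\xi_j$ are. By uniqueness in \eqref{Decomp}, the Frobenius eigenvalues of $\tau_{H,j}$ on $|H|_P$ are given by $f_j|_H$. This proves the claim.

\medskip
Apply Theorem~\ref{Finite} to each $f_j$, and let $Y$ be a connected component of the fibre product of the resulting \'etale $X$-schemes. Then $f_j|_Y=1$ on $|Y|_P$ for all $j$. For a horizontal curve $H$ over $Y$ all $\tau_{H,j}$ are trivial by Chebotarev's theorem, so $\theta_H=\bigoplus_j\xi_j^{\oplus r_j}$. Such a curve passes through every closed point of $Y$, whatever its characteristic. So $f|_Y$ is constant.
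\end{proof}

\subsection{Existence}\mbox{}\\
The following is Theorem~B.

\begin{theo}[Existence]\label{Existence}
For a function $f:|X|\to\Lambda_r$ the following are equivalent.
\begin{enumerate}
\item[\rm (i)] $f$ is given by a semisimple representation of $W(X)$, unique up to isomorphism.
\item[\rm (ii)] $f|_{\tilde C}$ is effective for every curve $C$ on $X$.
\item[\rm (iii)] $f|_{\tilde C}$ is effective for every horizontal curve $C$ on $X$, and for every vertical curve whose characteristic lies in some fixed set of primes of density one.
\end{enumerate}
If $r=1$ they are also equivalent to:
\begin{enumerate}
\item[\rm (iv)] $f|_{\tilde C}$ is effective for every horizontal curve $C$ on $X$.
\end{enumerate}
\end{theo}

\begin{proof}
Uniqueness is Corollary~\ref{Unique}. By \eqref{FrobFun}, (i) implies (ii), which implies (iii) and (iv). A morphism from a fibre $Y_w$ to $X$ factors through a closed point or through the normalization of a vertical curve, and every function on a point is effective. So (iii) implies that $f$ is admissible. For $r=1$ so does (iv), by Proposition~\ref{Vertical}. It remains to show that an admissible function $f$ is effective. For a horizontal curve $H$ let $\theta_H$ be the semisimple representation belonging to $f|_H$.

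Take $Y\to X$ as in Proposition~\ref{Eff}. After shrinking $Y$ and passing to a Galois closure, we may assume that $Y$ is a Galois covering of a dense open subscheme $X'\subset X$. Let $\xi$ be the sum of characters of $W(Y)$ which gives $f|_Y$. The group $\WW(Y_\Q)$ is an open normal subgroup of $\WW(X'_\Q)$ with quotient $\Gal(Y/X')$. Let $\Theta$ be the representation of $\WW(X'_\Q)$ induced from $\xi$. It is a sum of characters on a subgroup of finite index, so it is semisimple, and so are all its pullbacks.

For a horizontal curve $H$ over $X'$, Mackey's formula writes $\Theta|_{W_{\kk(H)}}$ as the sum of the representations induced from $\xi$ on the components of the \'etale covering $H\times_XY$ of $H$. So it is unramified on $H$. By Proposition~\ref{Extension}, applied to the scheme $X'$, we may regard $\Theta$ as a representation of $W(X')$. Let $Y_1\to X'$ be a Galois covering which dominates $Y$ and the covering $X'_\Theta$ of Lemma~\ref{Zariski}.

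\medskip\noindent
{\bf Claim.} If a horizontal curve $H$ over $X'$ is inert in $Y_1$, then $\theta_H$ is the pullback of a subrepresentation of $\Theta$.

\medskip
Let $F$ and $F'$ be the function fields of $H$ and $H\times_XY$. By Lemma~\ref{OneDim}(ii) we have $\theta_H|_{W_{F'}}\cong\xi|_{W_{F'}}$. So $\theta_H$ embeds into $\mathrm{Ind}_{W_{F'}}^{W_F}(\xi|_{W_{F'}})=\Theta|_{W_F}$. By Lemma~\ref{Zariski} a subspace of $\Theta$ which is stable under $W_F$ is stable under $W(X')$. This proves the claim.

\medskip
Up to isomorphism $\Theta$ has only finitely many subrepresentations $\theta_1,\dots,\theta_n$ of rank $r$. Suppose that none of them gives $f|_{X'}$. For each $i$ choose $x_i\in|X'|$ at which the eigenvalues of $\theta_i$ differ from $f(x_i)$. By Proposition~\ref{Approx} there is a horizontal curve $H$ over $X'$ which passes through all the $x_i$ and is inert in $Y_1$. By the claim $\theta_H$ is the pullback of some $\theta_i$. This is impossible at the point $x_i$.

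So some subrepresentation $\theta$ of $\Theta$ gives $f|_{X'}$. Let $H$ be any horizontal curve over $X$ whose image meets $X'$. By Lemma~\ref{OneDim}(ii) the pullback of $\theta$ to $W_{\kk(H)}$ is isomorphic to $\theta_H$, so it is unramified on $H$. By Proposition~\ref{Extension}, $\theta$ is a representation of $W(X)$. Such a curve $H$ passes through every closed point of $X$, so $\theta$ gives $f$ everywhere.
\end{proof}

\begin{rem}\label{Open}
We do not know whether (iv) implies (i) for $r\ge2$. The proof of Proposition~\ref{Vertical} uses that the transfer of an unramified character from $\tilde C_i$ to $S$ is unramified. In higher rank the natural substitute is induction, which is ramified wherever $\tilde C_i\to S$ is, and these primes move in the pencil.
\end{rem}

\section{Fundamental theorems}\label{SecFund}

\noindent Together with Proposition~\ref{Size} and \eqref{Components}, the next theorem gives part (i) of Theorem~A and the exact sequence in part (ii).

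\begin{theo}\label{Main}
Let $X$ be a regular arithmetic scheme and let $G$ be either $\Ch(X)$ or $C(X)$. Then both sequences
\[
0\lr\overline{\{0\}}\lr G\stackrel{\rho_W}{\lr}W(X)^{ab}\lr0,
\]
\[
0\lr G^0\lr G\stackrel{\rho}{\lr}\p(X)\lr0
\]
are topologically exact, and $G^0$ is the preimage of $(W(X)^{ab})^0$.
\end{theo}

\begin{proof}
Let $\chi$ be a continuous character of $G$. For a horizontal curve $C$ on $X$ its pullback to $C(\tilde C)=W(\tilde C)^{ab}$ is a continuous character. So the function $x\mapsto\chi(x)$ satisfies condition (iv) of Theorem~\ref{Existence} and comes from a character $\theta$ of $W(X)$. The closed points generate a dense subgroup of $G$, so $\chi=\theta\circ\rho_W$. Thus all continuous characters of $G$ vanish on $\ker(\rho_W)$. By Lemma~\ref{Sep} this kernel is contained in $\overline{\{0\}}$. Equality holds because $W(X)^{ab}$ is Hausdorff.

For a horizontal curve $C$ the composite $C(\tilde C)\to G\to W(X)^{ab}$ is open by Proposition~\ref{Size}(i). Hence $\rho_W$ is open. Its image is an open subgroup containing all Frobenius classes. By Corollary~\ref{Unique} the discrete cokernel has no nontrivial character, so $\rho_W$ is onto. This proves the first assertion.

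Every open subset of $G$ is a union of cosets of $\overline{\{0\}}$. So the topology of $G$ is the inverse image of that of $W(X)^{ab}$, and $G^0$ is the preimage of $(W(X)^{ab})^0$. The second sequence now follows from \eqref{Components}.
\end{proof}

\begin{coro}
Let $X$ be a regular arithmetic scheme. The connected component of the Hausdorff quotient of $C(X)$ is divisible, and it maps onto $C(U_X)^0$ with finite kernel. If $X\to U_X$ has a section, then
\[
C(X)/\overline{\{0\}}\;\cong\;C(U_X)\times\ker[\p(X)\to\p(U_X)].
\]
\end{coro}

\begin{proof}
A connected locally compact abelian group is divisible, being the product of a vector group and a compact group with torsion free dual. The assertion on $C(U_X)^0$ follows from Proposition~\ref{Size}(ii). A section splits $W(X)^{ab}$ as the product of $C(U_X)$ and a finite group. We identify the finite factor by passing to groups of components.
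\end{proof}

\begin{example}
The scheme $X=\mathbb P^1_\Z$ is the example of a non-Hausdorff class group given in \cite{KeSch}. It is simply connected, so the Hausdorff quotient of $C(X)$ is $C(\Spec(\Z))=\R^\times_+$. For the scheme $X=\mathbb A^1_{\OO_K}$ of \cite[Example 5.1]{Kerz} the Hausdorff quotient is $C(\Spec(\OO_K))$.
\end{example}

\section{Connected Component}\label{SecCon}

\noindent It remains to prove the assertions of Theorem~A on divisibility. Let $X$ be a regular arithmetic scheme.

\begin{theo}\label{Div}
The closure $N$ of zero in $\Ch(X)$ is divisible, and there is an isomorphism of topological groups $\Ch(X)\cong N\times W(X)^{ab}$. The connected component $\Ch(X)^0$ is the maximal divisible subgroup of $\Ch(X)$.
\end{theo}

\begin{proof}
Fix $n\ge1$. All local fields occurring in $\Ih(X)$ have characteristic zero, so their $n$-th power maps are open. Therefore multiplication by $n$ is open on $\Ih(X)$ and on $\Ch(X)$.

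By Proposition~\ref{Size}(ii) the group $W(X)^{ab}$ is locally isomorphic to $C(U_X)$, and hence to a finite product of multiplicative groups of local fields. So it has an open neighborhood $O$ of zero containing no nonzero element killed by $n$. The set $n\cdot\rho_W^{-1}(O)$ is a neighborhood of zero in $\Ch(X)$ and therefore contains $N$. Given $a\in N$, write $a=nb$ with $\rho_W(b)\in O$. Then $n\rho_W(b)=0$, so $\rho_W(b)=0$, and $b\in N$ by Theorem~\ref{Main}. Thus $N$ is divisible.

It follows that $N$ is a direct summand of $\Ch(X)$ as an abstract group. The splitting is topological, because the topology of $\Ch(X)$ is pulled back from $W(X)^{ab}$. Hence $\Ch(X)^0\cong N\times(W(X)^{ab})^0$ is divisible. The quotient $\p(X)$ is profinite and has no nonzero divisible element.
\end{proof}

For Wiesend's group we can now compute the failure of divisibility. For a vertical curve $C$ on $X$ put
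\[
Q_C=\coker\Big[\kk(C)^\times\to\bigoplus_{v\in C_\infty}\kk(C)_v^\times\Big].
\]

\begin{theo}
For every prime $p$ there is an isomorphism
\[
C(X)^0/p\;\cong\;\bigoplus_{C\subset X\otimes\mathbb F_p}Q_C/p .
\]
This group vanishes if all curves on $X\otimes\mathbb F_p$ are proper, and it is uncountable otherwise. In particular $C(X)^0$ is divisible if and only if all vertical curves on $X$ are proper.
\end{theo}

\begin{proof}
By definition the cokernel of $\Ch(X)\to C(X)$ is $Q=\bigoplus_CQ_C$, the sum being over all vertical curves. By Theorem~\ref{Main} this map induces an isomorphism on groups of components. So the sequence
\[
\Ch(X)^0\lr C(X)^0\lr Q\lr0
\]
is exact, and Theorem~\ref{Div} gives $C(X)^0/p\cong Q/p$.

If the characteristic of $C$ is not $p$, the $p$-th powers are open in each $\kk(C)_v^\times$, and $Q_C/p=0$ by weak approximation. If $C$ is proper, then $C_\infty$ is empty and $Q_C=0$. If $C$ has characteristic $p$ and is not proper, we count as in \cite[Example 5.1]{Kerz}: the group $\kk(C)_v^\times/p$ is uncountable for $v\in C_\infty$, whereas $\kk(C)^\times$ is countable. So $Q_C/p$ is uncountable.
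\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} W.~Banaszczyk, \emph{Additive subgroups of topological vector spaces}, Lecture Notes in Math.~1466, Springer, 1991.

\bibitem{Bou} N.~Bourbaki, \emph{General topology, Chapters 1--4}, Springer, 1989.

\bibitem{Das} S.~Dasgupta, \emph{Ranks of matrices of logarithms of algebraic numbers I: the theorems of Baker and Waldschmidt--Masser}, Essential Number Theory 2 (2023), 93--138; arXiv:2303.02037.

\bibitem{Dr} V.~Drinfeld, \emph{On a conjecture of Deligne}, Moscow Math. J. 12 (2012), 515--542.

\bibitem{FM} M.~Flach, B.~Morin, \emph{On the Weil-\'etale topos of regular arithmetic schemes}, Doc. Math. 17 (2012), 313--399.

\bibitem{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math.~224, Springer, 1971.

\bibitem{SGA4} A.~Grothendieck, M.~Artin, J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA 4), Tome 3}, Lecture Notes in Math.~305, Springer, 1973.

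\bibitem{Is} I.~M.~Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

\bibitem{KL} N.~Katz, S.~Lang, \emph{Finiteness theorems in geometric classfield theory}, Enseign. Math. 27 (1981), 285--319.

\bibitem{Kerz} M.~Kerz, \emph{Higher class field theory and the connected component}, Manuscripta Math. 135 (2011), 63--89; arXiv:0711.4485.

\bibitem{KeSa} M.~Kerz, S.~Saito, \emph{Chow group of $0$-cycles with modulus and higher-dimensional class field theory}, Duke Math. J. 165 (2016), 2811--2897.

\bibitem{KeSch} M.~Kerz, A.~Schmidt, \emph{Covering data and higher dimensional global class field theory}, J. Number Theory 129 (2009), 2569--2599.

\bibitem{Ma} D.~Masser, \emph{On polynomials and exponential polynomials in several complex variables}, Invent. Math. 63 (1981), 81--95.

\bibitem{Serre} J.-P.~Serre, \emph{Zeta and $L$ functions}, in: Arithmetical Algebraic Geometry, Harper and Row, 1965, 82--92.

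\bibitem{Sh} K.~Shimizu, \emph{Existence of compatible systems of lisse sheaves on arithmetic schemes}, Algebra Number Theory 11 (2017), 181--211.

\bibitem{Sus} A.~Suslin, \emph{On the $K$-theory of algebraically closed fields}, Invent. Math. 73 (1983), 241--245.

\bibitem{Tate} J.~Tate, \emph{Number theoretic background}, Proc. Sympos. Pure Math. 33, Part 2, Amer. Math. Soc., 1979, 3--26.

\bibitem{Wa1} M.~Waldschmidt, \emph{Transcendance et exponentielles en plusieurs variables}, Invent. Math. 63 (1981), 97--127.

\bibitem{Wa2} M.~Waldschmidt, \emph{Sur certains caract\`eres du groupe des classes d'id\`eles d'un corps de nombres}, in: S\'eminaire de Th\'eorie des Nombres, Paris 1980--81, Progr. Math. 22, Birkh\"auser, 1982, 323--335.

\bibitem{Weil} A.~Weil, \emph{Sur la th\'eorie du corps de classes}, J. Math. Soc. Japan 3 (1951), 1--35.

\bibitem{W4} G.~Wiesend, \emph{A construction of covers of arithmetic schemes}, J. Number Theory 121 (2006), 118--131.

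\bibitem{Wclass} G.~Wiesend, \emph{Class field theory for arithmetic schemes}, Math. Z. 256 (2007), 717--729.

\end{thebibliography}

\end{document}
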